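# Rate of Convergence in Homogenization for Convex Hamilton–Jacobi Equations in Linearly Repetitive Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex Hamilton–Jacobi equations in linearly repetitive media, a standard model of perfectly ordered quasicrystals. Spatial averages in such media converge at an algebraic rate, but we show that the general rate of homogenization is logarithmic. For front propagation in the plane the error is $O(|\log\epsilon|^{-1})$, and we construct examples showing that the exponent $1$ is optimal. For every convex coercive Hamiltonian, in every dimension, the error is $O(|\log\epsilon|^{-1/2})$.

## 1. Introduction

For $\epsilon>0$ and a Lipschitz function $g$, let $u^\epsilon$ be the viscosity solution to
$$u^\epsilon_t+H\Big(\frac x\epsilon,Du^\epsilon\Big)=0\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u^\epsilon(\cdot,0)=g. \tag{1.1}$$
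We do not assume that $H$ is periodic. Instead, every pattern of radius $R$ in the medium is required to reappear in every ball of radius comparable to $R$. We ask how fast $u^\epsilon$ converges to the solution of an effective equation
$$u_t+\overline H(Du)=0\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=g. \tag{1.2}$$
We prove a logarithmic rate, show that no algebraic rate holds when $n\ge2$, and determine the optimal exponent for planar fronts.

### 1.1. Relevant literature

Periodic homogenization goes back to [12]. The rate $O(\epsilon^{1/3})$ was proved in [5]. For convex Hamiltonians, a nearly optimal rate was found in [6], and the optimal rate $O(\epsilon)$ in [19] by means of Burago's lemma [3]. Almost periodic media were treated in [10], and stationary ergodic media in [15, 17]. Rates under finite range of dependence and under almost periodicity are given in [2]. See [20] for recent results on one-dimensional quasi-periodic media.

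Linear repetitivity was studied by Lagarias and Pleasants [11]. It holds for Penrose tilings and, more generally, for primitive self-similar tilings with finitely many local patterns up to translation [16]. Averages of local quantities in such media converge at an algebraic rate [11], and subadditive functions of boxes converge uniformly [7]. These theorems do not cover travel times, which are carried by curves. The ergodic theory in [15, 17] applies to almost every medium in the hull and gives no rate.

The closest earlier result is that of Radin and Sadun [14], quantified in [4]. It says that edge distances in the pinwheel tiling, where patterns recur up to rotation, are asymptotically Euclidean. We know of no published rate for general linearly repetitive media, nor of an example excluding an algebraic one.

### 1.2. Settings

We use the following conditions on a continuous function $H:\mathbb R^n\times\mathbb R^n\to\mathbb R$.

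(H1) $H(y,\cdot)$ is convex, and $\inf_yH(y,p)\to\infty$ as $|p|\to\infty$.

(H2) There is $K_0\ge1$ such that, for all $R\ge1$ and $y\in\mathbb R^n$, every ball of radius $K_0R$ contains a point $y'$ with $H(y'+z,\cdot)=H(y+z,\cdot)$ for all $|z|\le R$.

(H3) $H(y,\cdot)$ is positively $1$-homogeneous, and $A^{-1}|p|\le H(y,p)\le A|p|$ for some $A\ge1$.

Condition (H2) is linear repetitivity, and (H3) describes front propagation. Under (H1) and (H3), the travel time is
$$d(x,y)=\min\Big\{\int_0^1F(\xi,\dot\xi)\,ds:\ \xi(0)=x,\ \xi(1)=y\Big\},\qquad F(y,v)=\max_{H(y,p)\le1}p\cdot v.$$
It satisfies the triangle inequality and $A^{-1}|x-y|\le d(x,y)\le A|x-y|$. The optimal control formula (see [18]) reads
$$u^\epsilon(x,t)=\min\{g(y):\ \epsilon\, d(y/\epsilon,x/\epsilon)\le t\}. \tag{1.3}$$

### 1.3. Main results and proof strategies

Put $\gamma=1$ if $n=2$, and $\gamma=1/2$ if $n\ge3$.

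**Theorem 1.1.** *Let $n\ge2$ and assume (H1)–(H3). There are a convex, positively $1$-homogeneous function $N$ and a constant $C=C(n,A,K_0)$ such that*
$$|d(x,x+z)-N(z)|\le\frac{C|z|}{\log^\gamma(2+|z|)}\qquad\text{for all }x,z\in\mathbb R^n. \tag{1.4}$$
*With $\overline H(p)=\max_{N(v)\le1}p\cdot v$, we have, for all $x$ and all $t,\epsilon>0$,*
$$|u^\epsilon(x,t)-u(x,t)|\le\frac{C\,\mathrm{Lip}(g)\,t}{\log^\gamma(2+t/\epsilon)}. \tag{1.5}$$

**Theorem 1.2.** *Let $n\ge1$ and assume (H1), (H2). There is a convex $\overline H$ such that*
$$|u^\epsilon(x,t)-u(x,t)|\le Ct\log^{-1/2}(2+t/\epsilon),$$
*where $C$ depends only on $n$, $H$ and $\mathrm{Lip}(g)$.*

**Theorem 1.3.** *Let $n\ge2$ and $\theta>0$. There is a Lipschitz function $f:\mathbb R^n\to[1,2]$ such that $H(y,p)=|p|_1/f(y)$ satisfies (H1)–(H3) and, for $g(x)=(x_1+x_2)/2$ and some $c>0$,*
$$\sup_x|u^\epsilon(x,1)-u(x,1)|\ge c\,|\log\epsilon|^{-1-\theta}\qquad\text{for all small }\epsilon.$$

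Thus the exponent in Theorem 1.1 is optimal for $n=2$. For $n\ge3$, and for $n=2$ without (H3), we only show that the optimal exponent lies in $[1/2,1]$.

For the upper bound, we start from a convex majorant $U$ of $d$. If one long curve is much faster than $U$ predicts, cutting it produces shortcuts in the same direction at all intermediate scales. By (H2), these shortcuts occur everywhere. Using sufficiently many scales, we can then lower $U$ in that direction.

Minimizers are cut into pieces of equal duration in [9], for a problem with a slow variable. Our use of Carathéodory's theorem follows [1, 6]. Covering a small proportion at each of many scales is an idea from the theory of loosely Bernoulli systems [13].

For the lower bound, the medium is fast at $(y_1,y_2)$ when a linearly repetitive sequence has the same symbol at $y_1$ and $y_2$. The main diagonal is then an infinite fast line. As in [8], the sequence is generated by substitutions. We give its tiles slightly different lengths, so that a curve parallel to the diagonal keeps losing its alignment.

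### Organization of this paper

Sections 2 and 3 prove Theorems 1.1 and 1.2. Section 4 constructs the examples of Theorem 1.3. A counting lemma needed there is proved in the Appendix.

## 2. Proof of Theorem 1.1

### 2.1. Preliminaries

In this section, $c$ and $C$ depend only on $n,A,K_0$. Let $0<\eta\le A^2$ and $r\ge1$. Let $U$ be convex and positively $1$-homogeneous, with $0\le U\le A|\cdot|$. We call $(U,\eta,r)$ *admissible* if, for all $x,z$,
$$d(x,x+z)\le U(z)+r,\qquad U(z)\le(1+\eta)\,d(x,x+z)+r. \tag{2.1}$$
Fix such a triple, and set
$$\delta=\frac{\eta}{8A^2(n+1)},\qquad \ell_0=\frac{32(n+1)r}{\delta},\qquad K=K_0A^2.$$
A vector $z$ is *critical* if $U(z)>\big(1+\eta-\frac{\eta}{2n+2}\big)d(x,x+z)$ for some $x$. In the next three lemmas, $z=Rv$ is critical and $|v|=1$.

**Lemma 2.1.** *For $\ell_0\le\ell\le R$, every ball of radius $K\ell$ meets the set*
$$X_\ell=\{x:\ d(x,x+\ell v)\le\ell(U(v)-\delta)\}.$$

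*Proof.* Take a minimizing curve which shows that $z$ is critical. Cut it into $m=\lceil(n+1)R/\ell\rceil$ pieces of equal travel time $\tau$, with displacements $z_i$. Then
$$\tau\ge\frac{\ell}{2A(n+1)},\qquad U(z_i)\le(1+\eta)\tau+r.$$

By Carathéodory's theorem, $\bar z=z/m$ is a convex combination of at most $n+1$ of the $z_i$. One of them, say $z_1$, has weight at least $1/(n+1)$. Hence $(n+1)\bar z-z_1$ is a nonnegative combination of the $z_i$ with total weight $n$. Since $\ell v-(n+1)\bar z$ is a nonnegative multiple of $v$,
$$U(\ell v-z_1)\le n\big((1+\eta)\tau+r\big)+\ell U(v)-(n+1)U(\bar z).$$
Let $x$ be the starting point of the piece $z_1$. By criticality,
$$d(x,x+\ell v)\le\tau+U(\ell v-z_1)+r\le\ell U(v)-\tfrac12\eta\tau+(n+1)r\le\ell(U(v)-\delta).$$
A minimizer from $x$ to $x+\ell v$ stays within distance $A^2\ell$ of $x$, so (H2) gives the conclusion. ∎

**Lemma 2.2.** *If $R\ge\ell_0e^{C/\delta^2}$, then $d(x,x+z)\le U(z)-\delta R/8$ for every $x$.*

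*Proof.* Let $Q(s)=3A^2|s|^2/\delta$. For $|\mu-U(v)|\le\delta/4$ and $\rho\ge r$, consider the statement
$$d\big(y,y+t(v+s)\big)\le t\big(\mu+Q(s)\big)+\rho\qquad\text{for all }y,\ t\ge0,\ s\perp v. \tag{2.2}$$
By (2.1), the left side is at most $t(U(v)+A|s|)+r$. Therefore (2.2) holds with $\mu=U(v)+\delta/4$ and $\rho=\delta\ell_0/32$. The same bound gives (2.2) for all the above $\mu,\rho$ when $|s|\ge\delta/(2A)$.

Assume (2.2), and suppose that $\ell=32\rho/\delta$ lies in $[\ell_0,R]$. Let $T=\lceil768A^2K^2/\delta^2\rceil$, $|s|<\delta/(2A)$ and $e=v+s$. By Lemma 2.1, there is $x'\in X_\ell$ within distance $K\ell$ of $y+T\ell e$. Write $x'=y+\tau e+w$ with $w\perp v$, and put $\tau'=2T\ell-\tau$. Then $|w|\le2K\ell$ and $\tau,\tau'\ge T\ell/2$.

Travel from $y$ to $x'$, then to $x'+\ell e$, then to $y+(2T+1)\ell e$. The middle leg costs at most $\ell(U(v)-\delta/2)\le\ell(\mu-\delta/4)$. On the other two legs, use (2.2) with slopes $s+w/\tau$ and $s-w/\tau'$. The cross terms cancel, so the total cost is at most
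$$(2T+1)\ell\big(\mu+Q(s)\big)-\frac{\delta\ell}4+2\rho+Q(w)\Big(\frac1\tau+\frac1{\tau'}\Big)\le(2T+1)\ell\big(\mu+Q(s)\big)-\frac{\delta\ell}8.$$

Divide an arbitrary $t$ into intervals of length $(2T+1)\ell$ and one remainder, on which we use (2.2). This proves (2.2) with $(\mu,\rho)$ replaced by
$$\Big(\mu-\frac{\delta}{8(2T+1)},\ 5\rho\Big).$$
After $8T+4$ repetitions, $\mu=U(v)-\delta/4$. If $R\ge5^{8T+4}\ell_0$, all the scales used are allowed, and the final $\rho$ is at most $\delta R/32$. Take $s=0$ and $t=R$. ∎

In the plane, fewer scales suffice.

**Lemma 2.3.** *If $n=2$ and $R\ge\ell_0e^{C/\delta}$, then $d(x,x+z)\le U(z)-c\delta R$ for every $x$.*

*Proof.* For $x'\in X_\ell$, call the rectangle with axis $[x',x'+\ell v]$ and width $\delta\ell/(4A)$ a *lane*. A line parallel to $v$ that meets a lane crosses it in a segment. The travel time between the endpoints of this segment is at most $\ell(U(v)-3\delta/4)$.

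Let $k=\lceil1/\delta\rceil$ and $\ell_j=\Gamma^j\ell_0$, where $\Gamma$ is a large constant. Let $\Omega$ be the rectangle with axis $[x,x+z]$ and width $\ell_{k+1}$. We select disjoint lanes in $\Omega$, for $j=k,\dots,1$ in this order.

At stage $j$, take disjoint squares of side $6K\ell_j$ in $\Omega$ that cover at least half of it. By Lemma 2.1, each square contains a lane of length $\ell_j$. Select one such lane in each square that meets no previously selected lane.

Let $V$ be the area selected before stage $j$. The squares meeting a given lane of length $\ell_i>\ell_j$ have total area at most $C(\delta\ell_i^2+\ell_i\ell_j)$. There are at most $|\Omega|/\ell_i^2$ selected lanes of that length. So the rejected squares have area at most $CV+C|\Omega|/\Gamma$.

Fix $\Gamma$ large. At each stage, either $V\ge c|\Omega|$ already, or the stage adds area at least $c\delta|\Omega|$. The final area is therefore at least $c|\Omega|$.

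By Fubini's theorem, some segment of length $R$ in $\Omega$, parallel to $v$, has length at least $cR$ inside lanes. Use (2.1) on the gaps between these lanes. There are at most twice as many gaps as lanes, and $r\le\delta\ell_0/8$. Hence
$$d(x,x+z)\le RU(v)-\tfrac12c\delta R+2A\ell_{k+1}.$$
The assumption on $R$ absorbs the last term. ∎

### 2.2. Proof

**Step 1: Improve an admissible triple.** Let $R=r\exp(C\eta^{-1/\gamma})$ with $C$ large. For $|z|=R$, put $S(z)=\sup_xd(x,x+z)$. Define
$$U'(z)=\inf\Big\{U(z_0)+\sum_{i\ge1}t_iS(z_i):\ z=z_0+\sum_{i\ge1}t_iz_i,\ \ t_i\ge0,\ |z_i|=R\text{ for }i\ge1\Big\}.$$
This function is convex and positively homogeneous, and $0\le U'\le U$. By Carathéodory's theorem, $n+1$ terms suffice in the sum. Rounding the $t_i$ down gives
$$d(x,x+z)\le U'(z)+r',\qquad r'=(n+2)AR.$$

We claim that
$$U'(z)\le\big(1+(1-c)\eta\big)\,d(x,x+z)\qquad\text{for all }x\text{ and }|z|=R. \tag{2.3}$$
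If $z$ is not critical, this follows from $U'\le U$. If $z$ is critical, Lemmas 2.2 and 2.3 give
$$U'(z)\le S(z)\le U(z)-c\delta R\le(1+\eta)d(x,x+z)+r-c\delta R.$$
Since $r\le c\delta R/2$ and $d(x,x+z)\le AR$, we obtain (2.3) with a smaller $c$.

Cut any minimizing curve at its successive exits from balls of radius $R$, and sum (2.3) over the pieces. The last piece contributes at most $AR$. Thus $(U',(1-c)\eta,r')$ is admissible.

**Step 2: Iterate.** Starting from $(A|\cdot|,A^2,1)$, we obtain admissible triples $(U_i,\eta_i,r_i)$ with
$$\eta_i=(1-c)^iA^2,\qquad \log r_i\le C\eta_i^{-1/\gamma}.$$
The $U_i$ decrease to a function $N$. Letting $|z|\to\infty$ in (2.1) gives $U_j\ge A^{-1}|\cdot|$ and $U_i\le(1+\eta_i)U_j$ for all $i,j$. Hence $N\le U_i\le(1+\eta_i)N$, and
$$|d(x,x+z)-N(z)|\le C\eta_i|z|+r_i.$$
For large $|z|$, take the largest $i$ with $r_i\le|z|^{1/2}$. Then $\eta_i\le C\log^{-\gamma}|z|$, which proves (1.4). For bounded $|z|$, (1.4) is immediate.

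**Step 3: Return to the equation.** The Hopf–Lax formula gives $u(x,t)=\min\{g(y):N(x-y)\le t\}$. Put $E=Ct\log^{-\gamma}(2+t/\epsilon)$.

By (1.4), a point $y$ allowed in (1.3) satisfies $N(x-y)\le t+E$. Conversely, $N(x-y)\le t$ implies $\epsilon d(y/\epsilon,x/\epsilon)\le t+E$. Move $y$ toward $x$, along a segment in the first case and along a minimizer in the second. This shows that the two constraint sets are within Hausdorff distance $AE$, and (1.5) follows. ∎

## 3. Proof of Theorem 1.2

We reduce the theorem to Theorem 1.1 in dimension $n+1$.

By coercivity, $|Du^\epsilon|\le C_0$ uniformly in $\epsilon$. Choose $C_1\ge C_0$ that also bounds the gradients of all solutions with data $p\cdot x$, $|p|\le C_0$. Let $M$ bound the subgradients of $H(y,\cdot)$ on $|p|\le C_1$. Choose $c_0$ such that $H(y,p)+c_0\ge|(p,-1)|$ there. Define
$$L(y,v)=\max_{|p|\le C_1}\big(p\cdot v-H(y,p)\big),$$
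$$\widehat H(y,p,q)=\max\Big\{|(p,q)|,\ \max_{|v|\le M}\big(p\cdot v+q(L(y,v)-c_0)\big)\Big\}.$$

As a Hamiltonian on $\mathbb R^{n+1}$ that does not depend on the last space variable, $\widehat H$ satisfies (H1)–(H3). Moreover, $\widehat H(y,p,-1)=H(y,p)+c_0$ for $|p|\le C_1$. Thus $u^\epsilon(x,t)-c_0t-x_{n+1}$ solves (1.1) for $\widehat H$.

Let $H_*$ be the effective Hamiltonian of $\widehat H$. By Theorem 1.1, $u^\epsilon$ converges at the asserted rate to a solution of
$$u_t+H_*(Du,-1)-c_0=0,\qquad |Du|\le C_0.$$
For $|p|\le C_0$, the number $H_*(p,-1)-c_0$ equals $-\lim u^\epsilon(0,1)$ for the datum $p\cdot x$. It is therefore independent of our choices, and it defines a convex function $\overline H$ on $\mathbb R^n$. ∎

## 4. Examples

We prove Theorem 1.3 for $n=2$. Higher dimensions follow by letting $f$ depend on $y_1,y_2$ only.

### 4.1. Preliminaries

**Parameters.** Fix an integer $B\ge4$ with $(B+2)/(B-3)\le1+\theta$, and put
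$$\beta=\frac1{2B},\qquad M=5B^4,\qquad \rho=\frac1{2M},\qquad q=4M(2B+4).$$
We will choose a large integer $w\ge2/\beta$, and then a large integer $D$. Set $P=(B+3)D$ and $\lambda=3P+5$.

Let $L_m$ be the least positive multiple of $w$ such that $\Lambda_m:=\lambda^{L_m}\ge m^{1/(B-3)}$. Put $l_0=0$ and $l_m=L_1+\dots+L_m$. *Block $m$* consists of the *steps* $l_{m-1}<l\le l_m$. A step is *special* if $w$ divides $l$, and *regular* otherwise.

From now on, $C$ depends only on $B$, while $C'$ may also depend on $w$ and $D$. On a bounded range of consecutive blocks, the $\Lambda_m$ agree up to a factor $C'$, and we write $\Lambda=\lambda^L$ for any of them. We write
$$X\lesssim Y\qquad\text{if}\qquad X\le C'C^L\Lambda^{C/w}\,Y.$$
Only finitely many constants $C$ occur. We choose $w$, and then $D$, so that $C^L\Lambda^{C/w}\le\Lambda^{\rho/2}$ for all of them.

**Substitutions.** For $l_{m-1}\le l<l_m$, the letters of level $l$ are $o$, $x^+$ and $x^-$. Here $x=(h,b)$ is a *symbol*, with $m\le h\le m+B+1$ and $b\in\mathbb Z/D$. We call $h$ its *family*.

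For each regular step $l$ in blocks $h-B-1$ and $h-B$, we will choose a digit $\omega^x_l\in\{0,\dots,D-1\}$. At all other steps, $\omega_l^x=0$.

At a step $l$ of block $m$, each letter of level $l$ is replaced by a word in letters of level $l-1$. For an integer $b$, abbreviate the symbol $(m,b\bmod D)$ to $[b]$, and put
$$T_b=[b+1]^+\,o\,[b]^-,\qquad V_{b,c}=[b]^+\,T_bT_{b+1}\cdots T_{c-1}\,[c]^-.$$
At a regular step, with $\omega=\omega_l^x$, the rules are
$$o\mapsto o\,V_{0,P}\,o\,o,\qquad x^+\mapsto o\,V_{0,P+\omega}\,y\,x^+,\qquad x^-\mapsto x^-\,y\,V_{-P+\omega,0}\,o.$$
Here $y$ is the letter being replaced if $x$ has family $m$, and $y=o$ otherwise. The letters in the words $T_b$ are called *inner*. The other five are *end* letters.

At a special step, fix a word $Z$ of $\lambda-1$ letters. It consists of the words $x^+o\,x^-$, one for each symbol of level $l-1$, padded with at least two letters $o$ on each side. The rules are
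$$o\mapsto Zo,\qquad x^+\mapsto Zx^+,\qquad x^-\mapsto x^-Z.$$
A letter whose family does not exist at level $l-1$ is replaced by $Zo$.

**Tilings.** Give all letters of level $0$ length $1$, and extend lengths additively. At level $l$, the letter $o$ has length $\lambda^l$, and $x^\pm$ has length $\lambda^l\pm\delta_l^x$. The numbers $\delta_l^x$ start at zero and do not change at special steps. At a regular step of block $m$,
$$\delta_l^x=2\delta_{l-1}^x\ \text{ in family }m,\qquad \delta_l^x=\delta_{l-1}^x+3\omega_l^x\lambda^{l-1}\ \text{ otherwise}.$$
In particular, $0\le\delta_l^x\le\lambda^l/2$. For $m>B$, the vector $\alpha_m=(\delta^{(m,b)}_{l_{m-1}})_b\in\mathbb Z^D$ satisfies $|\alpha_m|_\infty\le\lambda^{l_{m-B}}$.

The image of $o$ begins and ends with $o$. Declaring $[-\lambda^l,0)$ and $[0,\lambda^l)$ to be tiles of level $l$ with letter $o$ therefore defines nested tilings of $\mathbb R$.

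**Lemma 4.1.** *If $w$ divides $j+1$, then every pair of adjacent letters at level $j$ occurs inside every tile of level $j+1+w$.*

*Proof.* In no image is a positive letter followed by a negative one. Only images of positive letters can end with a positive letter, and only images of negative letters can begin with a negative one. Hence, at every level, a positive tile is never followed by a negative tile.

If the two tiles have different parents, their letters are therefore $x^+o$, $o\,x^-$ or $o\,o$. All of these occur in $Z$.

Suppose they have the same parent. Its letter occurs in its own image at each of the steps $j+2,\dots,j+w$, and in every image at step $j+1+w$. ∎

**Positions.** The *anchor* $\langle J\rangle$ of a tile $J$ is its right endpoint if its letter is negative, and its left endpoint otherwise. If $J$ is a child of a tile $I$ of level $l$, then
$$\langle J\rangle-\langle I\rangle=i_l\lambda^{l-1}+\sigma_l.$$
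Here $i_l$ is the signed number of children between the two anchors, so $|i_l|\le2\lambda$. Let $l$ be in block $m$. The rules give the following description of $\sigma_l$.

- At a special step, $\sigma_l$ is $0$ or one of the numbers $\delta_{l-1}^x$.
- At a regular step, $\sigma_l=2^{s(l)}h_l\cdot\alpha_m$, where $s(l)$ counts the regular steps of block $m$ below $l$. For a child in $T_b$, we have $h_l\in\{e_b,e_b+e_{b+1},e_{b+1}\}$ and $|i_l-3b|\le5$. For an end child, $h_l$ is zero or a basis vector of $\mathbb Z^D$.

For $y\in\mathbb R^2$, let $J_l$ and $J_l'$ be the tiles of level $l$ containing $y_1$ and $y_2$. The prefix $\Delta$ denotes the value for $y_2$ minus the value for $y_1$. For $j<k$,
$$\Big|y_2-y_1-\big(\langle J_k'\rangle-\langle J_k\rangle\big)-\sum_{j<l\le k}\big(\Delta i_l\,\lambda^{l-1}+\Delta\sigma_l\big)\Big|\le3\lambda^j. \tag{4.1}$$

A step is *resonant* at $y$ if it is regular, both children are inner, and $\Delta h_l=0$. Let $a_m=a_m(y)$ be the proportion of resonant steps in block $m$. We record three facts for blocks of large index.

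**(F1)** If $a_j\ge a$, the sequence $(\Delta i_l)$ on block $j$ belongs to a fixed set of size $\lesssim\Lambda^{1-a}$. Indeed, at a resonant step $\Delta i_l$ is within $13$ of a multiple of $3D$, which leaves at most $C$ values.

**(F2)** On $B+2$ consecutive blocks, there are $\lesss im1$ possibilities for the symbols that determine $\Delta\sigma_l$ at the special steps.

**(F3)** On blocks $m-B-1,\dots,m$, the sum of $|\Delta\sigma_l|$ over the regular steps is at most $C'2^L\lambda^{l_{m-B}}$.

Call block $m$ *high* if $a_m\ge1-\beta$, and *low* if $a_m<\beta$. Define
$$\kappa_m=\max\Big\{\min(a_{m-B},\,1-a_m),\ \ \beta\cdot\mathbf 1\big[m\text{ is not high, while }m-1\text{ and }m-B-1\text{ are high}\big]\Big\}.$$
The next lemma says that nonresonant steps obstruct resonance about $B$ blocks further down.

**Lemma 4.2.** *The digits can be chosen so that the following holds for all large $m$. Let $I,I'$ be tiles of level $l_m$, and let $\psi:I\to\mathbb R$ have oscillation at most $2\lambda^{l_{m-B-2}}$. Then the points $(t,t+\psi(t))\in I\times I'$ with prescribed values of $a_m,a_{m-1},a_{m-B},a_{m-B-1}$ lie in at most $C'\Lambda_m^{1-\kappa_m+\rho}$ products of two tiles of level $l_{m-1}$.*

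The proof is in the Appendix. We fix such digits.

**Lemma 4.3.** *Suppose that blocks $k-B+1,\dots,k$ are low and that some $B$ consecutive blocks below them are high. Let $j\le k$ be maximal such that blocks $j-B+1,\dots,j$ are high, and put $j'=\min(k,j+M)$. Then*
$$\sum_{j<m\le j'}\kappa_m\ge B-1.$$

*Proof.* Suppose first that each residue class modulo $B$ has a low block in $(j,j']$. Since $\kappa_m\ge a_{m-B}-a_m$, telescoping shows that each class contributes at least $1-2\beta$. The sum is then at least $B-1$.

Otherwise $j'=j+M$, and some class has no low block in $(j,j']$. If the sum is less than $B-1$, fewer than $2B^2$ indices have $\kappa_m\ge\beta$. So there is an interval of $2B^2$ consecutive indices on which $\kappa_m<\beta$.

By the first term in $\kappa_m$, the class without low blocks is high throughout this interval. By the second term, the next class is high there, except possibly among the first $B+1$ indices. Repeating this argument, all classes are high after the first $(B-1)(B+1)$ indices. This contradicts the maximality of $j$. ∎

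### 4.2. Proof of Theorem 1.3

Fix a large integer $m_0$. Color $t\in\mathbb R$ by the pair $\chi(t)$ consisting of the letter of its tile of level $l_{m_0}$ and the integer part of its distance from the left endpoint of that tile. Put
$$\Sigma=\{y:\chi(y_1)=\chi(y_2)\},\qquad f(y)=1+\min\{1,\,100\operatorname{dist}_\infty(y,\Sigma)\}.$$

By Lemma 4.1, $\chi$ is linearly repetitive. Applying this in each coordinate proves (H2) for $H=|p|_1/f$. The cost of a curve is $\int f(\xi)|\dot\xi|_\infty$. With $\mathbf e=(1,1)$, we have $N\ge|\cdot|_\infty$ and $N(\mathbf e)=1$, because $\Sigma$ contains the diagonal.

Let $k$ be large, and set $R_k=\lambda^{l_k}$ and $\eta=\Lambda_k^{-B-2}$.

**Step 1: Choose a starting point.** We claim that some $b_0\in[0,R_k]$ has the following property: blocks $k-B+1,\dots,k$ are low at every $y$ with $0\le y_1<R_k$ and $|y_2-y_1-b_0|\le2\eta R_k$.

Suppose that one of these blocks, say $j$, is not low at such a point. There are at most $C$ possible pairs of tiles of level $l_k$. By (4.1) and (F1)–(F3), the residue of $b_0$ modulo $\lambda^{l_j}$ lies in a fixed union of $\lesssim\Lambda^{1-\beta}$ intervals of length $\lambda^{l_{j-1}}$.

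The excluded values of $b_0$ thus have measure $\lesssim\Lambda^{-\beta}R_k$. This is less than $R_k$ for large $k$, since $\rho<\beta$.

**Step 2: Almost diagonal graphs rarely meet $\Sigma$.** Let $\psi$ be $\eta$-Lipschitz on $[0,R_k]$, with $|\psi-b_0|\le2\eta R_k$. We show that
$$|\{t:(t,t+\psi(t))\in\Sigma\}|\le R_k/5. \tag{4.2}$$

End children occupy at most a proportion $15/\lambda$ of their parent. Discard those $t$ whose tile is an end child at more than a proportion $\beta/2$ of the steps in one of the blocks $m_0-B+1,\dots,m_0$. By Markov's inequality, the discarded set has measure at most $R_k/10$ if $D$ is large.

At each remaining point of $\Sigma$, those $B$ blocks are high, because $1/w\le\beta/2$. By Step 1, Lemma 4.3 applies with some $j\ge m_0$.

Fix $j$ and the values $a_m$ for $j-B\le m\le j'$. The graph meets at most $CR_k/\lambda^{l_{j'}}$ products of tiles of level $l_{j'}$. Our choice of $\eta$ allows us to apply Lemma 4.2 successively for $m=j',\dots,j+1$. The corresponding set of times has measure at most
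$$C'R_k\prod_{j<m\le j'}\Lambda_m^{-\kappa_m+\rho}\le C'R_k\Lambda_j^{-B+3/2}.$$
There are at most $C'\Lambda_j^{1/2}$ choices for the values $a_m$. The total measure is therefore at most
$$C'R_k\sum_{j\ge m_0}j^{-(B-2)/(B-3)}\le R_k/10,$$
provided $m_0$ is large. This choice does not depend on $k$, and (4.2) follows.

**Step 3: Estimate the travel time.** Suppose that a curve $\xi$ from $(0,b_0)$ to $(0,b_0)+R_k\mathbf e$ costs at most $(1+\eta/100)R_k$. Since $2|\dot\xi|_\infty=|\dot\xi_1+\dot\xi_2|+|\dot\xi_2-\dot\xi_1|$,
$$\int|\dot\xi_2-\dot\xi_1|\le\frac{\eta R_k}{50},\qquad \int(f(\xi)-1)|\dot\xi_1|\le\frac{\eta R_k}{100}.$$

Let $\psi_0(t)$ be the value of $\xi_2-\xi_1$ when $\xi_1$ first equals $t$. Its variation is at most $\eta R_k/50$. Also, $f(t,t+\psi_0(t))<2$ outside a set of measure $R_k/100$.

By the weak maximal inequality for the measure $|D\psi_0|$, the function $\psi_0$ is $\eta$-Lipschitz after removing a set of measure at most $R_k/25$. Extend this restriction to an $\eta$-Lipschitz function $\psi$. Then $|\psi-b_0|\le2\eta R_k$.

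The times at which $t$ or $t+\psi(t)$ is within $1/100$ of an integer have measure at most $R_k/10$. At all other times, $f(t,t+\psi(t))<2$ implies $(t,t+\psi(t))\in\Sigma$. So the set in (4.2) has measure greater than $R_k/2$, a contradiction.

**Step 4: Pass to all scales.** Put $E(R)=\sup_yd(y,y+R\mathbf e)-R$. This function is subadditive, and $0\le E(R)\le R$. Given a large $R$, take the least $k$ with $R_k\ge R^2$. Then $k\le C\log R$, and Step 3 gives
$$\frac{\eta R_k}{100}\le E(R_k)\le\frac{R_k}{R}E(R)+R.$$
Since $\eta\ge c\,k^{-1-\theta}$, we obtain $E(R)\ge cR(\log R)^{-1-\theta}$.

Finally, let $R=1/\epsilon$ and choose $y$ with $d(y-R\mathbf e,y)\ge R+E(R)/2$. Suppose that $d(z,y)\le R$, and write $g(y-z)=R-s$. Both coordinates of $y-z$ are at most $R$, so $|y-z-R\mathbf e|_\infty\le2s$. Hence $d(y-R\mathbf e,y)\le R+4s$, which forces $s\ge E(R)/8$.

We have $u(x,1)=g(x)-1$. Therefore (1.3) yields
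$$u^\epsilon(\epsilon y,1)-u(\epsilon y,1)\ge\frac{E(R)}{8R}\ge c\,|\log\epsilon|^{-1-\theta}.\qquad∎$$

## Appendix

We prove Lemma 4.2. Choose all digits independently and uniformly. A *subpair* is a pair of tiles of level $l_{m-1}$, one in $I$ and one in $I'$. Associate with it the number $a_m$ and the integer
$$\nu=\sum_{l\text{ in block }m}\Delta i_l\,\lambda^{l-1-l_{m-1}}.$$
Collecting the terms of family $m$ in $\sum_{l\text{ in block }m}\Delta\sigma_l$ gives a linear form $G\cdot\alpha_m$, with $G\in\mathbb Z^D$ and $|G|_1\le C2^L$. The subpairs and their data $(a_m,\nu,G)$ depend only on the letters of $I,I'$ and the substitutions in block $m$. They are therefore independent of the digits of family $m$.

**Step 1: Multiplicities.** We claim that
$$\#\{\text{subpairs with given }\nu\}\lesssim\Lambda,\qquad \#\{\text{subpairs with given }(a_m,\nu,G)\}\lesssim\Lambda^{a_m}. \tag{A.1}$$

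Since $|\Delta i_l|\le4\lambda$, successive reduction of $\nu$ modulo $\lambda$ leaves at most $9^L$ sequences $(\Delta i_l)$. Given $\Delta i_l$ and the parents, one child determines the other up to two choices. This proves the first bound.

For the second, use (F2) to fix the contribution of the special steps to $G$. What remains is $\sum2^{s(l)}\Delta h_l$. Each $\Delta h_l$ has at most four nonzero entries, all equal to $\pm1$. Successive reduction modulo $2$ therefore leaves at most $16^L$ sequences $(\Delta h_l)$.

Fix these sequences and the set of resonant steps, and choose the children from the top down. At a regular nonresonant step, either one child is an end child, or one lies in a word $T_b$ with $b$ or $b+1$ in the support of $\Delta h_l$. There are at most $C$ choices at such a step, and at most $C\lambda$ at any other step. This proves (A.1).

**Step 2: A congruence.** We distinguish two cases.

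- If the first term attains the maximum defining $\kappa_m$, set $j=m-B$ and $\zeta=a_{m-B}$.
- Otherwise, set $j=m-B-1$ and $\zeta=1-3\beta$.

In both cases, $\min(\zeta,1-a_m)\ge\kappa_m$.

Apply (4.1) between levels $l_{j-1}$ and $l_m$, and reduce modulo $\lambda^{l_j}$. Every subpair to be counted satisfies
$$\operatorname{dist}\big(G\cdot\alpha_m+\varphi-z,\ \lambda^{l_j}\mathbb Z\big)\le7\lambda^{l_{j-1}}\qquad\text{for some }\varphi\in\Phi. \tag{A.2}$$
Here $z$ is a multiple of $\lambda^{l_{j-1}}$ determined by $I,I',\psi$. The family $\Phi$ lists all possible sums of the following terms.

1. The sum of $\Delta i_l\lambda^{l-1}$ over block $j$. By (F1), it has $\lesssim\Lambda^{1-a_j}$ possibilities.
2. The terms of special steps not already included in $G$. By (F2), they have $\lesssim1$ possibilities.
3. The sum of $\Delta\sigma_l$ over the regular steps of blocks $j,\dots,j+B-1$, rounded to a multiple of $\lambda^{l_{j-1}}$. By (F3), it has $\lesssim1$ possibilities.
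4. In the second case only, the sum of $\Delta\sigma_l$ over the regular steps of block $m-1$. This block is high, so at most $\beta L_{m-1}$ of the $\Delta h_l$ are nonzero. There are $\lesssim\Lambda^{2\beta}$ possibilities.

Thus $|\Phi|\lesssim\Lambda^{1-\zeta}$.

Condition on the digits of all families other than $m$. Then $\Phi$ is a fixed family of functions of the remaining digits. Each $\varphi$ is a constant plus a signed sum of at most $C'L$ numbers $\delta_l^{(m,b)}$ with $l<l_{m-1}$.

**Step 3: A moment estimate.** Call a $q$-tuple of subpairs *separated* if each of its vectors $G$ has Euclidean distance at least $K_1L$ from the span of the others. Here $K_1=K_1(B,w,D)$ is large.

For such a tuple, let $\mathbf G$ be the $q\times D$ matrix with these rows. Let $\mathbf G_0$ be a $q\times q$ submatrix with the largest absolute determinant. By Cramer's rule, each column of $\mathbf G$ is a combination of the columns of $\mathbf G_0$ with coefficients in $[-1,1]$. It follows that
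$$\|\mathbf G_0^{-1}\|_{\infty\to\infty}\le\frac{q\sqrt D}{K_1L}.$$

Fix $\varphi_1,\dots,\varphi_q\in\Phi$. Condition on every digit except those of family $m$, in block $j$, that belong to the selected columns. Write the free digits as vectors $\omega_l\in\{0,\dots,D-1\}^q$. The $q$ expressions $G\cdot\alpha_m+\varphi$ take the form
$$\text{constant}+3\sum_l\lambda^{l-1}(\mathbf G_0+Y_l)\,\omega_l,\qquad \|Y_l\|_{\infty\to\infty}\le C'L. \tag{A.3}$$
Choose $K_1$ so that $\|\mathbf G_0^{-1}\|\le1$ and $\|\mathbf G_0^{-1}Y_l\|\le1/2$.

Consider two digit strings whose highest difference is at step $l$. After multiplication by $\mathbf G_0^{-1}$, their values in (A.3) differ in the maximum norm by at least
$$3\lambda^{l-1}\Big(\frac12-\frac32\cdot\frac{D-1}{\lambda-1}\Big)\ge\lambda^{l_{j-1}}.$$
The values themselves are therefore $\lambda^{l_{j-1}}$-separated. They lie in a cube of side $C'2^L\lambda^{l_j}$. Hence $\lesssim1$ strings satisfy all $q$ conditions (A.2).

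The total number of strings is $D^{qL_j(1-1/w)}\gtrsim\Lambda^q$. Summing over $\varphi_1,\dots,\varphi_q$, a separated tuple satisfies (A.2) with probability $\lesssim\Lambda^{-\zeta q}$.

**Step 4: Choose the digits.** Fix the letters of $I,I'$, the prescribed resonance proportions, $\nu$, and $z$ modulo $\lambda^{l_j}$. There are at most $C'\Lambda^3$ such choices. Let $X$ count the corresponding subpairs satisfying (A.2), and let $X_*$ count the separated $q$-tuples among them.

By (A.1) and Step 3, $\mathbb EX_*\lesssim\Lambda^{q(1-\zeta)}$. Markov's inequality gives
$$X_*\lesssim\Lambda^{2B+4+q(1-\zeta)}$$
for all choices simultaneously, except with probability at most $C'\Lambda^{-2B}\le C'm^{-2}$. By the Borel–Cantelli lemma, we can fix digits for which this bound holds for all large $m$.

There are at most $C'2^{qL}L^D\lesssim1$ integer vectors with $|G|_1\le C2^L$ within distance $K_1L$ of any given subspace of dimension less than $q$. By (A.1), they account for $\lesssim\Lambda^{a_m}$ subpairs. So either $X\lesssim\Lambda^{a_m}$, or at least half of the $X^q$ tuples are separated. Since $(2B+4)/q=\rho/2$,
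$$X\lesssim\Lambda^{a_m}+\Lambda^{1-\zeta+\rho/2}\le2\Lambda^{1-\kappa_m+\rho/2}.$$

Finally, (4.1), (F2) and (F3) show that the graph in $I\times I'$ meets subpairs with only $\lesssim1$ values of $\nu$. Summing over these values and using our choice of $w$ and $D$, we obtain the bound $C'\Lambda_m^{1-\kappa_m+\rho}$. ∎
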